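\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Var}{\mathrm{Var}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{\bf\Large Optimal lower bounds on hitting probabilities for stochastic heat equations, without Malliavin calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Dalang and Pu that bounds from below, by the optimal Newtonian capacity, the hitting probabilities of a system of $d$ non-linear stochastic heat equations in spatial dimension $k\geq 1$. Malliavin calculus is replaced by an elementary inequality: the $p$-th root of a Gaussian-smoothed density is a Lipschitz function of the underlying random vector in $L^p$. After freezing the coefficients, this inequality yields both the sharp bound on the two-point density and the strict positivity of the one-point density. The coefficients need only be Lipschitz, rather than smooth.
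\end{abstract}

\section{Introduction and main results}

Let $u=(u_1,\dots,u_d)$ be the solution of the system
\begin{equation}\label{spde}
\frac{\partial u_i}{\partial t}(t,x)=\frac12\Delta_x u_i(t,x)+\sum_{j=1}^d\sigma_{ij}(u(t,x))\dot F^j(t,x)+b_i(u(t,x)),\qquad u_i(0,x)=0,
\end{equation}
where $1\leq i\leq d$ and $(t,x)\in[0,T]\times\R^k$. The centered Gaussian noise $\dot F$ has covariance
\[
\E[\dot F^i(t,x)\dot F^j(s,y)]=\delta_{ij}\,\delta(t-s)\,|x-y|^{-\beta},\qquad 0<\beta<2\wedge k,
\]
and $|\cdot|$ denotes the Euclidean norm. For points $a=(t,x)$ and $a'=(s,y)$, put
\[
\rho(a,a')=|t-s|^{1/2}\vee|x-y|,\qquad H=\frac{2-\beta}{2},\qquad Q=\frac{2+k}{H}=\frac{4+2k}{2-\beta}.
\]

We are interested in the probability that $u$ visits a compact set $A\subseteq[-M,M]^d$. Let $\mathrm K_\alpha(r)$ equal $r^{-\alpha}$, $\log(N_0/r)$ or $1$, according as $\alpha>0$, $\alpha=0$ or $\alpha<0$, where $N_0>2M\sqrt d$ is fixed. The capacity $\mathrm{Cap}_\alpha(A)$ is the supremum, over probability measures $\mu$ on $A$, of the reciprocal of the energy $I_\alpha(\mu)=\iint \mathrm K_\alpha(|z-z'|)\,\mu(dz)\mu(dz')$.

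Dalang, Khoshnevisan and Nualart \cite{DKN13} bounded the hitting probability from below by $c\,\mathrm{Cap}_{d-Q}(A)$ in the Gaussian case, and by $c\,\mathrm{Cap}_{d-Q+\eta}(A)$, for any $\eta>0$, in the non-linear case. Dalang and Pu \cite[Theorem 1.5]{DaP20} removed the $\eta$. Their proof, the only one we know of, rests on sharp estimates for the Malliavin derivatives of all orders of the increments of $u$, and for the negative moments of the smallest eigenvalue of a $2d\times2d$ Malliavin matrix. These are inserted into the cofactor and Skorohod integral estimates of \cite[Section 5]{DKN13}, and the result is combined with a positivity theorem of E.~Nualart \cite{Nua13}. For the corresponding sharp upper bound for the equation on the line, see Dalang, D.~Nualart and Pu \cite{DNP25}.

Our purpose is to prove the theorem of Dalang and Pu without any of these ingredients. We work under the following hypotheses.
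\begin{enumerate}
\item[\textbf{P1$'$}] The functions $\sigma=(\sigma_{ij})$ and $b=(b_i)$ are globally Lipschitz, and $\sigma$ is bounded.
\item[\textbf{P2}] There is $c_\sigma>0$ such that $|\sigma(z)\xi|\geq c_\sigma|\xi|$ for all $z,\xi\in\R^d$.
\end{enumerate}
Hypothesis \textbf{P2} is that of \cite{DaP20}; since $\sigma$ is square, it also holds for the transpose of $\sigma$. Hypothesis \textbf{P1$'$} is weaker than \textbf{P1} of \cite{DaP20}, which asks in addition for bounded derivatives of all positive orders. Throughout, $I\times J\subset\,]0,T]\times\R^k$ is a compact rectangle with non-empty interior.

The first result is the two-point estimate obtained, for smooth coefficients, in the proof of \cite[Theorem 1.4]{DaP20}.

\begin{theorem}\label{th:two}
Assume \textbf{P1$'$} and \textbf{P2}. For distinct $a,a'\in I\times J$, the vector $(u(a'),u(a))$ has a continuous density $p_{a',a}$. For each $q\geq1$, there is $C<\infty$ such that for all such $a,a'$ and all $z_1,z_2\in\R^d$,
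\begin{equation}\label{two}
p_{a',a}(z_1,z_2)\leq C\rho(a,a')^{-Hd}\Big(1+\frac{|z_1-z_2|}{\rho(a,a')^H}\Big)^{-q}.
\end{equation}
\end{theorem}

For smooth coefficients, the second result is due to E.~Nualart \cite{Nua13}; see \cite[Theorem 1.8]{DKN13}.

\begin{theorem}\label{th:pos}
Assume \textbf{P1$'$} and \textbf{P2}. For each $a\in\,]0,T]\times\R^k$, the vector $u(a)$ has a continuous density $p_a$, and $p_a(z)>0$ for all $z\in\R^d$.
\end{theorem}

Together they give the main theorem, which contains \cite[Theorem 1.5]{DaP20}.

\begin{theorem}\label{th:hit}
Assume \textbf{P1$'$} and \textbf{P2}, and let $M>0$. There is $c>0$ such that every compact set $A\subseteq[-M,M]^d$ satisfies
\[
\P\{u(I\times J)\cap A\neq\emptyset\}\geq c\,\mathrm{Cap}_{d-\frac{4+2k}{2-\beta}}(A).
\]
\end{theorem}

The method is as follows. Freezing the coefficients during a time $h$ produces a conditionally Gaussian approximation of $u$, whose error is smaller than its standard deviation by a power of $h$. Lemma \ref{lem:root} shows that, for large $p$, the $p$-th roots of the densities of these approximations converge uniformly, at a polynomial rate. Upper and lower bounds on the density of $u$ can therefore be read off from a single approximation.

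The use of frozen coefficients in place of Malliavin calculus is due to Fournier and Printems \cite{FoP10}. It was developed by Debussche and Romito \cite{DeR14}, Romito \cite{Rom18} and Bally and Caramellino \cite{BaC17}, and applied to spatially homogeneous equations by Sanz-Sol\'e and S\"u\ss{} \cite{SaS15}. These works balance the approximation error against Gaussian smoothing, as we do, to obtain absolute continuity and regularity of Besov or Sobolev type. What we add is the passage to $p$-th roots, which gives pointwise bounds in any dimension, and a choice of approximations that is uniform as the two points merge. For positivity, we borrow the idea of a short Girsanov shift from \cite{BaP98,Nua13}, and that of comparing with a conditionally Gaussian density from Kohatsu-Higa \cite{Koh03}. The deduction of Theorem \ref{th:hit} is the classical second-moment argument, as in \cite{DKN07,DKN13}.

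We end this section with the meaning of \eqref{spde} and the standard facts that we use. We regard $F$ as a worthy martingale measure \cite{Wal86,Dal99} with natural filtration $(\F_t)$. Its spatial covariance is given by the norm
\[
\|\phi\|_{\HH}^2=\iint\phi(v)|v-v'|^{-\beta}\phi(v')\,dv\,dv'=c_{k,\beta}\int|\xi|^{\beta-k}|\hat\phi(\xi)|^2\,d\xi .
\]
Let $S(\theta,v)=(2\pi\theta)^{-k/2}e^{-|v|^2/(2\theta)}$. By scaling, $\|S(\theta,*)\|_{\HH}^2=c\,\theta^{H-1}$. For $a=(t,x)$, let $g_a(r,v)=S(t-r,x-v)1_{\{r<t\}}$. A solution of \eqref{spde} is a predictable field such that
\begin{equation}\label{mild}
u(a)=\int g_a\,\sigma(u)\,dF+\int g_a\,b(u).
\end{equation}
Integrals written in this way are over $(r,v)\in[0,T]\times\R^k$, and the second is with respect to $dr\,dv$. Write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. For Lipschitz coefficients, the Picard iterates converge to the unique solution, and
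\begin{equation}\label{mom}
\sup_{a\in[0,T]\times\R^k}\|u(a)\|_p<\infty\qquad\text{for all }p\geq2;
\end{equation}
see \cite{Dal99} and \cite[Section 2]{DKN13}. If $\Phi$ is predictable and $\|\Phi(r,v)\|_p\leq\phi(r,v)$, where $p\geq2$, then the inequalities of Burkholder, Minkowski and Cauchy--Schwarz give
\begin{equation}\label{bdg}
\Big\|\int\Phi\,dF\Big\|_p^2\leq C_p\int_0^T\|\phi(r,*)\|_{\HH}^2\,dr .
\end{equation}
From stochastic analysis we need nothing else, except the theorems of Kolmogorov and Girsanov.

\section{Elements of Gaussian approximation}

When a random vector $X$ has a continuous density, we denote it by $f_X$.

\begin{lemma}\label{lem:root}
Let $Z,Z'$ be random vectors in $\R^n$, let $N$ be a standard Gaussian vector independent of $(Z,Z')$, and let $\Lambda$ be a positive diagonal matrix. For all $p\geq1$,
\[
\sup\big|f_{Z+\Lambda N}^{1/p}-f_{Z'+\Lambda N}^{1/p}\big|\leq(\det\Lambda)^{-1/p}\,\|\Lambda^{-1}(Z-Z')\|_p .
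\]
\end{lemma}

\begin{proof}
The function $\Gamma(z)=f_N(z)^{1/p}=(2\pi)^{-n/(2p)}e^{-|z|^2/(2p)}$ is $1$-Lipschitz, and
\[
f_{Z+\Lambda N}(z)^{1/p}=(\det\Lambda)^{-1/p}\,\|\Gamma(\Lambda^{-1}(z-Z))\|_p .
\]
Apply the triangle inequality in $L^p(\Omega)$.
\end{proof}

The determinant appears only to the power $1/p$. For large $p$, it is therefore beaten by any polynomial gain in the approximation. This gives the following criterion.

\begin{prop}\label{prop:crit}
Let $Y$ be a random vector in $\R^n$, and let $h_0,c_0,\gamma\in\,]0,1]$. Suppose that for each $h\in\,]0,h_0]$ there are a random vector $Y_h$ and a deterministic diagonal matrix $D_h$ such that:
\begin{itemize}
\item[(a)] $c_0h\,\Id\leq D_h\leq\Id$ and $\frac12D_h\leq D_{h/2}\leq D_h$;
\item[(b)] conditionally on some $\sigma$-field, $Y_h$ is Gaussian with covariance matrix at least $c_0^2D_h^2$;
\item[(c)] $\|D_h^{-1}(Y-Y_h)\|_p\leq K_p\,h^{4\gamma}$ and $\|Y\|_p\leq K_p$ for all $p\geq2$, with $K_p$ independent of $h$.
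\end{itemize}
Then $Y$ and $Y_h$ have continuous densities, and for $p\geq n(1+2\gamma)/\gamma$ and $q\geq1$,
\begin{align}
\sup\big|f_Y^{1/p}-f_{Y_h}^{1/p}\big|&\leq Ch^\gamma,\label{close}\\
f_Y(z)&\leq C'(1+|z|)^{-q}.\label{tail}
\end{align}
Here $C$ depends only on $n,c_0,\gamma,p,K_p$, and $C'$ only on $n,c_0,\gamma,q,h_0$ and the family $(K_p)$.
\end{prop}

\begin{proof}
Split off $c_0^2D_h^2$ from the conditional covariance in (b). This shows that $Y_h$ has the law of a sum $Z_h+c_0D_hN'$, with $N'$ standard Gaussian and independent of $Z_h$. In particular, $Y_h$ has a bounded continuous density.

Let $\Lambda=h^{2\gamma}D_h$, and let $N$ be a standard Gaussian vector independent of everything else. We pass from $Y_h$ to $Y_{h/2}$ in three steps:
\[
Y_h\ \longrightarrow\ Y_h+\Lambda N\ \longrightarrow\ Y_{h/2}+\Lambda N\ \longrightarrow\ Y_{h/2}.
\]
For the first step, apply Lemma \ref{lem:root} to $Z_h$ and $Z_h+\Lambda N$, with the matrix $c_0D_h$. For the third, apply it to $Z_{h/2}$ and $Z_{h/2}+\Lambda N$, with the matrix $c_0D_{h/2}$. For the second, apply it to $Y_h$ and $Y_{h/2}$, with the matrix $\Lambda$. By (a) and (c), each step changes the $p$-th root of the density by at most $C(\det\Lambda)^{-1/p}h^{2\gamma}$. Since $\det\Lambda\geq c_0^nh^{n(1+2\gamma)}$,
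\[
\sup\big|f_{Y_h}^{1/p}-f_{Y_{h/2}}^{1/p}\big|\leq Ch^\gamma .
\]
Summing a geometric series, we see that the densities of $Y_{2^{-j}h}$ converge uniformly to a continuous function that satisfies \eqref{close}. This function is the density of $Y$, because $Y_{2^{-j}h}\to Y$ in $L^2$.

The moments of $Z_h$ are bounded uniformly in $h$, and $1+|z|\leq(1+|z-Z_h|)(1+|Z_h|)$. Hence, by (a),
\[
f_{Y_h}(z)\leq Ch^{-n}\,\E\big[e^{-|z-Z_h|^2/2}\big]\leq Ch^{-n}(1+|z|)^{-q-n}.
\]
By \eqref{close}, $f_Y(z)\leq C(f_{Y_h}(z)+h^{\gamma p})$. Take $h=h_0/(1+|z|)$ and $p\geq q/\gamma$ to obtain \eqref{tail}.
\end{proof}

All our moment estimates for increments come from the next lemma.

\begin{lemma}\label{lem:conv}
Fix $a=(t,x)$, $R>0$ and $p\geq2$. Let $\Phi$ and $\Psi$ be predictable fields, with values in $\R^{d\times d}$ and $\R^d$, that vanish for $r<t-R^2$ and satisfy
\[
\|\Phi(r,v)\|_p+R^{2-H}\|\Psi(r,v)\|_p\leq K\big(1+|v-x|/R\big)\qquad\text{for }r\leq t.
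\]
Put $\mathcal I(a')=\int g_{a'}\Phi\,dF+\int g_{a'}\Psi$. Then, for all $a'=(s,y)$ with $s\leq t$ and $\rho(a,a')\leq R$,
\[
\|\mathcal I(a)\|_p\leq CKR^H,\qquad\|\mathcal I(a)-\mathcal I(a')\|_p\leq CK\rho(a,a')^H,
\]
where $C$ depends only on $p,d,k,\beta$.
\end{lemma}

\begin{proof}
Let $w(v)=1+|v-x|/R$ and $\ell=\rho(a,a')$. For $\theta\leq R^2$ and $x'\in\{x,y\}$, we have $w(v)S(\theta,x'-v)\leq CS(2\theta,x'-v)$. With \eqref{bdg} and Minkowski's inequality, this gives the first bound. It also shows that the times $r\geq t-2\ell^2$ contribute at most $CK(\ell^H+R^{H-2}\ell^2)$ to the norm of each of $\mathcal I(a)$ and $\mathcal I(a')$.

If $\theta=t-r\in\,]2\ell^2,R^2]$, then the mean value theorem on the segment from $a$ to $a'$ gives
\[
w(v)\,|g_a(r,v)-g_{a'}(r,v)|\leq C\ell\,\theta^{-1/2}S(8\theta,x-v).
\]
The contribution of these times to $\|\mathcal I(a)-\mathcal I(a')\|_p$ is thus at most
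\[
CK\ell\Big(\int_{2\ell^2}^\infty\theta^{H-2}d\theta\Big)^{1/2}+CKR^{H-2}\ell\int_0^{R^2}\theta^{-1/2}d\theta\leq CK(\ell^H+R^{H-1}\ell).
\]
Since $\ell\leq R$ and $H<1$, the second bound follows.
\end{proof}

Take $\Phi=\sigma(u)$, $\Psi=b(u)$ and $R=\sqrt T$, and use \eqref{mom} when $\rho(a,a')>R$. This gives
\begin{equation}\label{holder}
\|u(a)-u(a')\|_p\leq C\rho(a,a')^H\qquad\text{for all }a,a'\in[0,T]\times\R^k,
\end{equation}
which is \cite[Theorem 1.1]{DaP20}. By Kolmogorov's theorem, $u$ has a continuous version, and we work with it.

We now freeze the coefficients at a point $a_0=(r_0,x_0)$. For $a'=(s,y)$ with $s\geq r_0$, define
\begin{align*}
G_{r_0}(a')&=\int1_{\{r>r_0\}}\,g_{a'}\,dF,\\
u^{a_0}(a')&=\int1_{\{r\leq r_0\}}\,g_{a'}\sigma(u)\,dF+\int1_{\{r\leq r_0\}}\,g_{a'}b(u)+\sigma(u(a_0))\,G_{r_0}(a').
\end{align*}
The Gaussian field $G_{r_0}$ is independent of $\F_{r_0}$ and has i.i.d.\ coordinates, of variance $c\,(s-r_0)^H$ at $a'$. Everything else in $u^{a_0}$ is $\F_{r_0}$-measurable.

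\begin{lemma}\label{lem:freeze}
Let $a=(t,x)$, $0<h\leq t$, $a_0=(t-h,x)$ and $p\geq2$. For all $a'=(s,y)$ with $s\leq t$ and $\rho(a,a')^2\leq h$,
\begin{align}
\|(u-u^{a_0})(a)\|_p&\leq Ch^H,\label{fr1}\\
\|(u-u^{a_0})(a)-(u-u^{a_0})(a')\|_p&\leq Ch^{H/2}\rho(a,a')^H,\label{fr2}
\end{align}
where $C$ does not depend on $a,a',h$.
\end{lemma}

\begin{proof}
Let $R=\sqrt h$. For $r\in[t-h,t]$, \eqref{holder} gives
\[
\|u(r,v)-u(a_0)\|_p\leq\|u(r,v)-u(a)\|_p+\|u(a)-u(a_0)\|_p\leq CR^H(1+|v-x|/R).
\]
By \eqref{mom} and since $H<1$, we also have $R^{2-H}\|b(u(r,v))\|_p\leq CR^H$. Apply Lemma \ref{lem:conv} with $\Phi=(\sigma(u)-\sigma(u(a_0)))1_{\{r>t-h\}}$, $\Psi=b(u)1_{\{r>t-h\}}$ and $K=CR^H$.
\end{proof}

\section{Proof of Theorem \ref{th:hit} (assuming Theorems \ref{th:two} and \ref{th:pos})}

Let $\mu$ be a probability measure on $A$ with $I_{d-Q}(\mu)<\infty$; if there is none, the capacity is zero. For $\epsilon\in\,]0,1]$, let $\mu_\epsilon$ be the convolution of $\mu$ with a smooth probability density supported in $\{|z|\leq\epsilon\}$, and set
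\[
W_\epsilon=\int_{I\times J}\mu_\epsilon(u(a))\,da .
\]
The function $(a,z)\mapsto p_a(z)$ is measurable, as the pointwise limit of its mollifications in $z$. By Theorem \ref{th:pos} and Fatou's lemma, $z\mapsto\int_{I\times J}p_a(z)\,da$ is positive and lower semicontinuous. It is therefore at least some $c_1>0$ on $[-M-1,M+1]^d$, and so $\E[W_\epsilon]\geq c_1$.

For $\delta>0$, let $\psi_\delta(z)=(1+|z|^2/\delta^2)^{-d}$. This is a mixture of centered Gaussian functions, so its Fourier transform is non-negative. As $|\hat\mu_\epsilon|\leq|\hat\mu|$,
\[
\iint\psi_\delta(z_1-z_2)\mu_\epsilon(z_1)\mu_\epsilon(z_2)\,dz_1dz_2\leq\iint\psi_\delta(z_1-z_2)\,\mu(dz_1)\mu(dz_2).
\]
Theorem \ref{th:two} with $q=2d$ gives $p_{a',a}(z_1,z_2)\leq C\delta^{-d}\psi_\delta(z_1-z_2)$ for $\delta=\rho(a,a')^H$. Moreover, the set $\{a'\in\R^{1+k}:\rho(a,a')^H\leq\delta\}$ has Lebesgue measure $c\,\delta^Q$. Fix $\delta_1\geq2M\sqrt d$ that bounds $\rho^H$ on $(I\times J)^2$. Then
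\[
\E[W_\epsilon^2]\leq C\iint\mu(dz_1)\mu(dz_2)\int_0^{\delta_1}\delta^{Q-d-1}\psi_\delta(z_1-z_2)\,d\delta .
\]
Since $\psi_\delta(z)\leq1\wedge(\delta/|z|)^{2d}$, we have for $0<|z|\leq2M\sqrt d$
\[
\int_0^{\delta_1}\delta^{Q-d-1}\psi_\delta(z)\,d\delta\leq\frac{|z|^{Q-d}}{Q+d}+\int_{|z|}^{\delta_1}\delta^{Q-d-1}d\delta\leq C\,\mathrm K_{d-Q}(|z|),
\]
whatever the sign of $d-Q$. The bound extends to $z=0$ by monotone convergence. Thus $\E[W_\epsilon^2]\leq C\,I_{d-Q}(\mu)$, and the Cauchy--Schwarz inequality gives
\[
\P\{\mathrm{dist}(u(I\times J),A)\leq\epsilon\}\geq\P\{W_\epsilon>0\}\geq\frac{\E[W_\epsilon]^2}{\E[W_\epsilon^2]}\geq\frac{c}{I_{d-Q}(\mu)}.
\]
The sets $u(I\times J)$ and $A$ are compact, so the events on the left decrease to $\{u(I\times J)\cap A\neq\emptyset\}$ as $\epsilon\downarrow0$. Taking the supremum over $\mu$ finishes the proof. \qed

\section{Proof of Theorem \ref{th:two}}

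Let $a=(t,x)$ and $a'=(s,y)$ be distinct points of $I\times J$. By symmetry, we assume that $s\leq t$. Put
\[
\tau=t-s,\qquad\ell=\rho(a,a'),\qquad h_0=1\wedge\min I,
\]
and let $h\in\,]0,h_0]$. Constants in this section do not depend on $a$, $a'$ or $h$. We begin with a two-point non-determinism property of the linear equation; compare \cite[Proposition 2.1]{DKN13}.

\begin{lemma}\label{lem:gauss}
Let $G=G_{s-h}(a)$ and $G'=G_{s-h}(a')$. For all $\mu,\mu'\in\R^d$,
\[
\Var(\mu\cdot G+\mu'\cdot G')\geq c\,|\mu|^2\big(\ell^2\wedge(h\vee\tau)\big)^H .
\]
\end{lemma}

\begin{proof}
The coordinates are independent, so we may take $d=1$. Let $\delta=h\wedge|x-y|^2$, so that $\ell^2\wedge(h\vee\tau)=\tau\vee\delta$. The time interval $[s,t]$ contributes $c\mu^2\tau^H$ to the variance, which suffices if $\tau\geq\delta$. If $\tau<\delta$, we use the interval $[s-\delta,s]$, which contributes
\[
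c_{k,\beta}\int_0^\delta d\theta\int|\xi|^{\beta-k}e^{-\theta|\xi|^2}\big|\mu'+\mu\,e^{-\tau|\xi|^2/2-i\xi\cdot(x-y)}\big|^2d\xi .
\]
Keep only the imaginary part inside the modulus, and substitute $\eta=\sqrt\delta\,\xi$. We obtain at least
\[
c_{k,\beta}\,\mu^2\delta^H\int|\eta|^{\beta-k}e^{-2|\eta|^2}\sin^2(\eta\cdot w)\,d\eta,\qquad w=\frac{x-y}{\sqrt\delta},\quad|w|\geq1 .
\]
This integral is continuous and positive on $\{|w|\geq1\}$. By the Riemann--Lebesgue lemma, it has a positive limit as $|w|\to\infty$. Hence it is bounded below by a positive constant.
\end{proof}

The next lemma constructs the approximations. We resolve $u(a')$ at the scale $h^{H/2}$, and $u(a)-u(a')$ at the scale $m^{H/2}$, where
\[
m=m(h)=\ell^2\wedge(h\vee\tau)\wedge\sqrt h .
\]
We enlarge the probability space so that it carries an independent copy $F^*$ of $F$.

\begin{lemma}\label{lem:approx}
There are a $\sigma$-field $\mathscr G$ and a vector $(U_h,V_h)$ in $\R^{2d}$, Gaussian conditionally on $\mathscr G$, such that for all $\lambda,\mu\in\R^d$ and $p\geq2$,
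\begin{gather}
\Var(\lambda\cdot U_h+\mu\cdot V_h\mid\mathscr G)\geq c\,(|\lambda|^2h^H+|\mu|^2m^H),\label{var}\\
\|u(a')-U_h\|_p\leq Ch^H,\qquad\|u(a)-u(a')-V_h\|_p\leq Ch^{H/4}m^{H/2}.\label{err}
\end{gather}
\end{lemma}

\begin{proof}
\textbf{Case 1}: $\tau\leq\sqrt h$. Here $m=\ell^2\wedge(h\vee\tau)$. Let $\mathscr G=\F_{s-h}$ and $a_0=(s-h,x)$. Let $a_0'=a_0$ if $\ell^2\leq h$, and $a_0'=(s-h,y)$ otherwise. Set
\[
U_h=u^{a_0'}(a'),\qquad V_h=u^{a_0}(a)-u^{a_0'}(a').
\]
Up to a $\mathscr G$-measurable translation, $(U_h,V_h)$ equals $(\Sigma'G',\Sigma G-\Sigma'G')$, where $G,G'$ are as in Lemma \ref{lem:gauss}, $\Sigma=\sigma(u(a_0))$ and $\Sigma'=\sigma(u(a_0'))$. We check \eqref{err} together with
\begin{equation}\label{upvar}
\Var(\mu\cdot V_h\mid\mathscr G)\leq C|\mu|^2m^H .
\end{equation}

\emph{Subcase A}: $\ell^2\leq h$. Then $m=\ell^2$ and $\tau\leq h$. Lemma \ref{lem:freeze}, with $h+\tau$ in place of $h$, bounds the two errors in \eqref{err} by $Ch^H$ and $Ch^{H/2}\ell^H$. Also $\Sigma=\Sigma'$, and $\|G-G'\|_2\leq C\ell^H$ by Lemma \ref{lem:conv}. This gives \eqref{upvar}.

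\emph{Subcase B}: $\ell^2>h$. Then $m=h\vee\tau$. Apply \eqref{fr1} at $a'$ with $h$, and at $a$ with $h+\tau$. The two errors are at most $Ch^H$ and $Cm^H\leq Ch^{H/4}m^{H/2}$. Also $\|G\|_2+\|G'\|_2\leq Cm^{H/2}$, which gives \eqref{upvar}.

In both subcases, let $\nu^2$ be the left-hand side of \eqref{var}. Lemma \ref{lem:gauss} and \textbf{P2} give $\nu\geq c|\mu|m^{H/2}$. By \textbf{P2}, the triangle inequality and \eqref{upvar},
\[
c|\lambda|h^{H/2}\leq\Var(\lambda\cdot U_h\mid\mathscr G)^{1/2}\leq\nu+C|\mu|m^{H/2}\leq C\nu .
\]
This proves \eqref{var}.

\medskip
\textbf{Case 2}: $\tau>\sqrt h$. Here $m=\sqrt h$. We decouple the two points by resampling the noise on $B=\,]s-h,s]$. Let $\tilde F$ agree with $F^*$ during $B$ and with $F$ at all other times. A tilde indicates that an object is built from $\tilde F$; thus $(\tilde F,\tilde u)$ has the law of $(F,u)$.

Subtract the equations \eqref{mild} for $u$ and $\tilde u$, working in the filtration generated by $F$ and $F^*$. The two stochastic integrals over $B$ have $L^p$-norm at most $Ch^{H/2}$, by \eqref{bdg} and because $\sigma$ is bounded. For the other terms, use \eqref{bdg} and the Lipschitz property. The bounded function $\chi(\theta)=\sup_v\|u(\theta,v)-\tilde u(\theta,v)\|_p^2$ then satisfies
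\[
\chi(\theta)\leq Ch^H+C\int_0^\theta(\theta-r)^{H-1}\chi(r)\,dr,\qquad0\leq\theta\leq T .
\]
Multiply by $e^{-\kappa\theta}$, where $\kappa$ is so large that $C\int_0^\infty r^{H-1}e^{-\kappa r}dr\leq\frac12$, and take the supremum over $\theta$. We find that $\sup\chi\leq Ch^H$.

Now let $a_0'=(s-h,y)$ and $a_0=(t-\sqrt h,x)$, and set
\[
U_h=u^{a_0'}(a'),\qquad V_h=\tilde u^{a_0}(a)-\tilde u(a').
\]
By \eqref{fr1} and the bound on $\chi$, the two errors in \eqref{err} are at most $Ch^H$ and $Ch^{H/2}=Ch^{H/4}m^{H/2}$. Let $\mathscr G$ be generated by $\tilde F$ up to time $t-\sqrt h>s$; it contains $\F_{s-h}$. Up to a $\mathscr G$-measurable translation, $(U_h,V_h)$ equals
\[
\big(\sigma(u(a_0'))\,G_{s-h}(a'),\ \sigma(\tilde u(a_0))\,\tilde G_{t-\sqrt h}(a)\big).
\]
Both matrices are $\mathscr G$-measurable. The vector $G_{s-h}(a')$ depends only on $F$ during $B$, so the two Gaussian vectors and $\mathscr G$ are mutually independent. Hence \eqref{var} follows from \textbf{P2}.
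\end{proof}

\begin{proof}[Proof of Theorem \ref{th:two}]
Apply Proposition \ref{prop:crit} with $n=2d$, $\gamma=H/16$ and
\begin{gather*}
Y=\big(u(a'),\,\ell^{-H}(u(a)-u(a'))\big),\qquad Y_h=(U_h,\,\ell^{-H}V_h),\\
D_h=\mathrm{diag}\big(h^{H/2}\,\Id_d,\ (m(h)/\ell^2)^{H/2}\,\Id_d\big).
\end{gather*}
Condition (a) holds because $\ell$ is bounded, $\ell^2\wedge h\leq m(h)\leq\ell^2$ and $\frac12m(h)\leq m(h/2)\leq m(h)$. Conditions (b) and (c) follow from Lemma \ref{lem:approx} and \eqref{holder}. All constants are uniform in $a$ and $a'$. Since
\[
p_{a',a}(z_1,z_2)=\ell^{-Hd}f_Y\big(z_1,\ell^{-H}(z_2-z_1)\big),
\]
the bound \eqref{tail} gives \eqref{two}.
\end{proof}

\section{Proof of Theorem \ref{th:pos}}

Fix $a=(t,x)$ with $t>0$, and $z\in\R^d$. Let $0<\epsilon\leq1\wedge(t/2)$. Constants in this section may depend on $a$ and $z$, but not on $\epsilon$. We first steer the solution towards $z$ during $[t-2\epsilon,t-\epsilon]$, and then let it evolve freely.

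We use Girsanov's theorem in the following form. It is \cite[Theorem 10.14]{DPZ92}, applied to the cylindrical Wiener process defined by $F$; see \cite{DaQ11} for this identification. Let $\psi$ be a Schwartz function on $\R^k$, let $\varphi=\psi*|\cdot|^{-\beta}$, and let $\alpha$ be a bounded predictable $\R^d$-valued process. Then
\[
L=\exp\Big(\int\psi(v)\,\alpha(r)\cdot F(dr,dv)-\frac12\|\psi\|_{\HH}^2\int_0^T|\alpha(r)|^2dr\Big)
\]
has mean one and finite moments. Under $\bar\P=L\,\P$, the noise $\bar F(dr,dv)=F(dr,dv)-\varphi(v)\alpha(r)\,dr\,dv$ is an $(\F_t)$-martingale measure, with the law that $F$ has under $\P$.

\begin{lemma}\label{lem:steer}
There is a probability measure $\P_\epsilon$, whose density with respect to $\P$ is bounded (by a number that depends on $\epsilon$) and $\F_{t-\epsilon}$-measurable, with the following property. For all $p\geq2$ and $a'\in[t-\epsilon,t]\times\R^k$, in the norm of $L^p(\P_\epsilon)$,
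\begin{equation}\label{steer}
\|u(a')\|_p\leq C,\qquad\|u(a)-u(a')\|_p\leq C\rho(a,a')^H,\qquad\|u(a)-z\|_p\leq C\epsilon^{H/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $t_0=t-2\epsilon$, $t_1=t-\epsilon$ and $\xi=u(t_0,x)$. By \eqref{mom}, there is $C_0$, independent of $\epsilon$, such that $\Omega_0=\{|\xi|\leq C_0\}$ has probability at least $3/4$. Let $\zeta(r)$ move at constant velocity from $\xi$ to $z$ during $[t_0,t_1]$, and stay at $z$ afterwards. Take
\[
\alpha(r)=\epsilon^{-1}\sigma(\zeta(r))^{-1}(z-\xi)\,1_{\Omega_0}\,1_{]t_0,t_1]}(r),
\]
so that $|\alpha|\leq C/\epsilon$. Let $\psi$ be the multiple of $S(1,x-*)$ for which $\varphi(x)=1$. The function $\varphi$ is bounded and Lipschitz, so $|\varphi(v)-1|\leq C|v-x|^H$. Note that $L$ is $\F_{t_1}$-measurable and that $\bar\P=\P$ on $\F_{t_0}$. Norms in this proof are those of $L^p(\bar\P)$.

Equation \eqref{mild} becomes
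\[
u(a')=\bar u(a')+\int g_{a'}\,\varphi\,\sigma(u)\alpha,\qquad\text{where}\quad\bar u(a')=\int g_{a'}\sigma(u)\,d\bar F+\int g_{a'}b(u).
\]
Since $\sigma$ is bounded, the term containing $\alpha$ and the stochastic integral have norm at most $C$. The supremum of $\|u(a')\|_p$ over $[0,T]\times\R^k$ is finite, by \eqref{mom} and the Cauchy--Schwarz inequality. By Gronwall's lemma, it is therefore bounded uniformly in $\epsilon$. Lemma \ref{lem:conv} now shows, as before, that $\bar u$ satisfies \eqref{holder} uniformly in $\epsilon$.

For $a'=(s,y)$ with $s\in[t_0,t]$, let $X(a')=(u(a')-\zeta(s))1_{\Omega_0}$. We have $\bar u(t_0,x)=\xi$ and $\int g_{a'}\sigma(\zeta)\alpha=(\zeta(s)-\xi)1_{\Omega_0}$. Hence
\begin{equation}\label{X}
X(a')=(\bar u(a')-\bar u(t_0,x))1_{\Omega_0}+\int g_{a'}\Psi,\qquad\Psi=(\varphi\,\sigma(u)-\sigma(\zeta))\,\alpha .
\end{equation}
The field $\Psi$ vanishes before $t_0$, and $|\Psi(r,v)|\leq C\epsilon^{-1}(|X(r,v)|+|v-x|^H)$. Let $w(v)=\epsilon^{H/2}+|v-x|^H$. For $\theta\leq2\epsilon$, we have $\int S(\theta,y-v)w(v)\,dv\leq Cw(y)$. So the bounded function $\chi(s)=\sup_y\|X(s,y)\|_p/w(y)$ satisfies
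\[
\chi(s)\leq C+\frac C\epsilon\int_{t_0}^s(1+\chi(r))\,dr .
\]
As $t-t_0=2\epsilon$, Gronwall's lemma gives
\begin{equation}\label{Xw}
\|X(s,y)\|_p\leq Cw(y),\qquad\text{and so}\qquad\|\Psi(r,v)\|_p\leq Cw(v)/\epsilon .
\end{equation}
Thus Lemma \ref{lem:conv} applies to $\Psi$, with $\Phi=0$, $R=\sqrt{2\epsilon}$ and $K=C$. With \eqref{X}, it gives $\|X(a)-X(a')\|_p\leq C\rho(a,a')^H$ when $\rho(a,a')\leq R$. When $\rho(a,a')>R$, the same bound follows from \eqref{Xw}. Also $\|X(a)\|_p\leq C\epsilon^{H/2}$ by \eqref{Xw}.

Finally, choose $n_\epsilon$ so large that the event $\Omega_1=\Omega_0\cap\{L\leq n_\epsilon\}\in\F_{t_1}$ has $\bar\P(\Omega_1)\geq1/2$. Let $\P_\epsilon=\bar\P(\,\cdot\mid\Omega_1)$. Then $\P_\epsilon\leq2n_\epsilon\P$ and $\P_\epsilon\leq2\bar\P$. On $\Omega_1$ we have $X=u-z$ from time $t_1$ on, so \eqref{steer} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:pos}]
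For $0<h\leq1\wedge t$, let
\[
Y=u(a),\qquad Y_h=u^{(t-h,x)}(a),\qquad D_h=h^{H/2}\,\Id .
\]
By \textbf{P2}, \eqref{mom} and \eqref{fr1}, Proposition \ref{prop:crit} applies with $\gamma=H/8$, the $\sigma$-field in (b) being $\F_{t-h}$. So $u(a)$ has a continuous density $p_a$.

Now work under $\P_\epsilon$. The noise after time $t-\epsilon$ keeps its law and remains independent of $\F_{t-\epsilon}$. For $h\leq\epsilon$, the proof of \eqref{fr1} uses only this noise and the first two bounds in \eqref{steer}. Hence Proposition \ref{prop:crit} applies under $\P_\epsilon$ to the same $Y$, $Y_h$ and $D_h$, with $h_0=\epsilon$ and with $c_0$ and $K_p$ independent of $\epsilon$. Fix $p$ as in that proposition. By \eqref{close}, whose constant does not involve $h_0$, the densities under $\P_\epsilon$ satisfy
\begin{equation}\label{low}
f_Y(z)^{1/p}\geq f_{Y_\epsilon}(z)^{1/p}-C\epsilon^\gamma .
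\end{equation}

Given $\F_{t-\epsilon}$, the vector $Y_\epsilon$ is Gaussian, with covariance between $c\epsilon^H\Id$ and $C\epsilon^H\Id$. By \eqref{fr1} and \eqref{steer}, its conditional mean $\bar Y$ satisfies $\|\bar Y-z\|_2\leq\|Y_\epsilon-z\|_2\leq C\epsilon^{H/2}$. Chebyshev's inequality shows that $|\bar Y-z|\leq2C\epsilon^{H/2}$ with probability at least $3/4$. Averaging the conditional density, we get
\[
f_{Y_\epsilon}(z)\geq c\,\epsilon^{-Hd/2}.
\]
By \eqref{low}, $f_Y(z)>0$ if $\epsilon$ is small enough. Since $\P_\epsilon\leq2n_\epsilon\P$ and both densities are continuous, $p_a(z)\geq f_Y(z)/(2n_\epsilon)>0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BaC17} Bally, V. and Caramellino, L.: Convergence and regularity of probability laws by using an interpolation method. \textit{Ann. Probab.} \textbf{45}, 1110--1159 (2017)

\bibitem{BaP98} Bally, V. and Pardoux, E.: Malliavin calculus for white noise driven parabolic SPDEs. \textit{Potential Anal.} \textbf{9}, 27--64 (1998)

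\bibitem{Dal99} Dalang, R.C.: Extending the martingale measure stochastic integral with applications to spatially homogeneous s.p.d.e.'s. \textit{Electron. J. Probab.} \textbf{4}, 1--29 (1999)

\bibitem{DKN07} Dalang, R.C., Khoshnevisan, D. and Nualart, E.: Hitting probabilities for systems of non-linear stochastic heat equations with additive noise. \textit{ALEA} \textbf{3}, 231--271 (2007)

\bibitem{DKN13} Dalang, R.C., Khoshnevisan, D. and Nualart, E.: Hitting probabilities for systems of non-linear stochastic heat equations in spatial dimension $k\geq1$. \textit{Stoch PDE: Anal Comp} \textbf{1}, 94--151 (2013)

\bibitem{DNP25} Dalang, R.C., Nualart, D. and Pu, F.: Sharp upper bounds on hitting probabilities for the solution to the stochastic heat equation on the line. arXiv:2508.11859 (2025)

\bibitem{DaP20} Dalang, R.C. and Pu, F.: Optimal lower bounds on hitting probabilities for stochastic heat equations in spatial dimension $k\geq1$. \textit{Electron. J. Probab.} \textbf{25}, 1--31 (2020). Theorem numbers refer to the November 2018 preprint, arXiv:1811.12757

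\bibitem{DaQ11} Dalang, R.C. and Quer-Sardanyons, L.: Stochastic integrals for spde's: a comparison. \textit{Expo. Math.} \textbf{29}, 67--109 (2011)

\bibitem{DPZ92} Da Prato, G. and Zabczyk, J.: Stochastic Equations in Infinite Dimensions. Cambridge University Press (1992)

\bibitem{DeR14} Debussche, A. and Romito, M.: Existence of densities for the 3D Navier--Stokes equations driven by Gaussian noise. \textit{Probab. Theory Related Fields} \textbf{158}, 575--596 (2014)

\bibitem{FoP10} Fournier, N. and Printems, J.: Absolute continuity for some one-dimensional processes. \textit{Bernoulli} \textbf{16}, 343--360 (2010)

\bibitem{Koh03} Kohatsu-Higa, A.: Lower bounds for densities of uniformly elliptic random variables on Wiener space. \textit{Probab. Theory Related Fields} \textbf{126}, 421--457 (2003)

\bibitem{Nua13} Nualart, E.: On the density of systems of non-linear spatially homogeneous SPDEs. \textit{Stochastics} \textbf{85}, 48--70 (2013)

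\bibitem{Rom18} Romito, M.: A simple method for the existence of a density for stochastic evolutions with rough coefficients. \textit{Electron. J. Probab.} \textbf{23} (2018). arXiv:1707.05042

\bibitem{SaS15} Sanz-Sol\'e, M. and S\"u\ss, A.: Absolute continuity for SPDEs with irregular fundamental solution. \textit{Electron. Commun. Probab.} \textbf{20} (2015). arXiv:1409.8031

\bibitem{Wal86} Walsh, J.B.: An introduction to stochastic partial differential equations. \'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIV. Lect. Notes in Math., vol. 1180. Springer (1986)

\end{thebibliography}
\end{document}
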